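\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vp}{\varphi}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title[Nonlinear order isomorphisms]{A short proof of the Leung--Tang theorem on nonlinear order isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Tang proved that an order isomorphism between articulated, compatible and directed sets of continuous functions on compact Hausdorff spaces induces a homeomorphism of the spaces. They deduced a similar theorem, with compactifications, for near vector lattices on noncompact spaces. We give one short, self-contained argument for both results. The graph of the homeomorphism is written down directly: it consists of the points all of whose neighborhoods contain a nonempty set $\{f<g\}\times\{Tf<Tg\}$. In the compact case, two of the three articulation axioms and half of the compatibility axiom are not needed.
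\end{abstract}

\maketitle

\tableofcontents

A compact Hausdorff space $X$ can be recovered from its real-valued continuous functions in several ways. Banach and Stone \cite{B,St} used the norm of $C(X)$, Gelfand and Kolmogorov \cite{GK} used its ring operations, and Kaplansky \cite{K} showed that the pointwise order alone is enough. Shirota \cite{Sh} extended Kaplansky's theorem by way of lattices of regular open sets. F.~and J.~Cabello S\'anchez studied preservers on spaces of continuous, smooth and Lipschitz functions \cite{C,CC1,CC2}, and Leung and Li \cite{LL} treated linear order isomorphisms between general function spaces.

Leung and Tang \cite{LT} gave a theory that requires neither linear maps nor lattices of functions. Call a bijection $T:A(X)\to A(Y)$ between sets of real-valued functions an \emph{order isomorphism} if $f\le g$ is equivalent to $Tf\le Tg$. Their basic theorem \cite[Theorem 1.9]{LT} associates a homeomorphism with $T$ when $X$ and $Y$ are compact Hausdorff and the sets of functions are articulated, compatible and directed. Their applications rest on its extension to near vector lattices on noncompact spaces \cite[Theorem 2.11]{LT}. (We follow the numbering of the arXiv version.) The first theorem is reached through eight preliminary results, which attach two set mappings to every function and then reconcile the mappings attached to different functions. The second takes ten more, and involves a compactification for each order bounded set and a comparison of these compactifications.

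Among later works, Cordeiro \cite{Co} recovers a locally compact space from the maximal ideals of a strong disjointness relation, and Ehsani and Sady \cite{ES} treat sublattices of $C(X,[0,1])$ that have an Urysohn property. The closest are two further papers of Leung and Tang. They approach order isomorphisms through a general theory of $\perp$-isomorphisms \cite{LT2}, and through disjointness preserving relations and Boolean isomorphisms between algebras of regular open sets \cite{LT3}. Our knowledge of these two papers is limited to their abstracts, so the detailed comparisons below are with \cite{LT}.

The purpose of this note is to prove both theorems of \cite{LT} by a single argument that uses only elementary point-set topology. There are two simplifications. First, we show directly that $T$ preserves the overlapping of two sets $\{f<g\}$ and $\{h<k\}$, with no order relation assumed among the four functions. This replaces the set mappings and their reconciliation. Second, we define the graph of the homeomorphism by a condition that is visibly closed and symmetric in $X$ and $Y$. Continuity and the inverse map then need no separate treatment. The functions need not extend to the compactifications, so one pair of compactifications serves for all of them at once.

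Several ingredients are borrowed. Detecting overlap by a common lower bound is a standard device, used in \cite[Proposition 1.1]{LT}. Separating two candidate images by a function that follows a lower function near one and an upper function near the other comes from \cite[Proposition 1.8]{LT}. The double truncation and the rescaled compactifications in Section 3 are adapted from \cite[Lemma 2.1 and Proposition 2.9]{LT}. Closed relations between compact spaces, described through their open sets, are familiar from de Vries duality; see \cite{ABC}. No result of these papers is used in the proofs.

Section 1 contains the common argument, which ends in Proposition \ref{graph}. Section 2 deduces the compact theorem, with weaker hypotheses and a stronger conclusion than in \cite{LT} (Theorem \ref{compact}). Section 3 deduces the theorem for near vector lattices (Theorem \ref{nvl}), independently of Section 2.

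\section{The general setting}

All spaces are Hausdorff. For $f,g\in C(X)$, write $\{f<g\}$ for the open set of points at which $f$ is smaller than $g$. Call a subset $A(X)$ of $C(X)$ \emph{localizable} if it has the following properties.
\begin{enumerate}
\item[(L1)] Any two functions in $A(X)$ have a common lower bound in $A(X)$.
\item[(L2)] Every point of $X$ lies in $\{f<g\}$ for some $f\le g$ in $A(X)$.
\item[(L3)] If $a\le f,g$ in $A(X)$ and an open set $U$ meets $\{f<g\}$, then there is $u\in A(X)$ with $a\le u\le g$, $\{a<u\}\subseteq U$ and $u\not\le f$.
\end{enumerate}
We refer to the case $f=a$ of (L3) as \emph{shrinking}: if $a\le g$ and $U$ meets $\{a<g\}$, then some $u$ between $a$ and $g$ satisfies $\emptyset\ne\{a<u\}\subseteq U$.

Throughout this section, $T:A(X)\to A(Y)$ is an order isomorphism between localizable sets. Functions are taken from $A(X)$, and members of $A(Y)$ are written as their images under $T$. Note that $\{f<g\}$ is empty exactly when $g\le f$, hence exactly when $\{Tf<Tg\}$ is empty.

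\begin{lem}\label{step}
Suppose that $a\le f,g$ and that $U$ is a nonempty open subset of $\{f<g\}$. Then there is $v\ge a$ such that
\[ \emptyset\neq\{a<v\}\subseteq U \quad\text{and}\quad \{Ta<Tv\}\subseteq\{Tf<Tg\}. \]
\end{lem}

\begin{proof}
Take $u$ as in (L3). Since $u\not\le f$, the open set $V=\{Tf<Tu\}$ is nonempty. Since $Ta\le Tf$ and $Tu\le Tg$, it lies in both $\{Ta<Tu\}$ and $\{Tf<Tg\}$. Shrinking $Tu$ in $A(Y)$ gives $v$ with $a\le v\le u$ and $\emptyset\ne\{Ta<Tv\}\subseteq V$. Then $\emptyset\ne\{a<v\}\subseteq\{a<u\}\subseteq U$.
\end{proof}

\begin{prop}\label{overlap}
If $\{f<g\}$ meets $\{h<k\}$, then $\{Tf<Tg\}$ meets $\{Th<Tk\}$.
\end{prop}

\begin{proof}
By (L1), choose $a\le f,g,h,k$. Apply Lemma \ref{step} to $f,g$ and the set $\{f<g\}\cap\{h<k\}$, and call the resulting function $w$. Apply it again to $h,k$ and the set $\{a<w\}$ to obtain $v$. Thus $v,w\ge a$, $\emptyset\ne\{a<v\}\subseteq\{a<w\}$, and
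\[ \{Ta<Tw\}\subseteq\{Tf<Tg\},\qquad \{Ta<Tv\}\subseteq\{Th<Tk\}. \]
It suffices to find $z\ne a$ with $a\le z\le v,w$, for then $\{Ta<Tz\}$ is a nonempty subset of both sets on the right.

If $v\le w$, take $z=v$. Otherwise $\{w<v\}$ is a nonempty open subset of $\{a<v\}$, and so of $\{a<w\}$. Shrinking $w$ gives $z$ with $a\le z\le w$ and $\emptyset\ne\{a<z\}\subseteq\{w<v\}$. On $\{w<v\}$ we have $z\le w<v$, and elsewhere $z=a\le v$.
\end{proof}

Now let $\hX$ and $\hY$ be any compactifications of $X$ and $Y$, that is, compact Hausdorff spaces containing them as dense subspaces. A relation between functions on $X$ holds \emph{near} a point $x\in\hX$ if it holds on $U\cap X$ for some neighborhood $U$ of $x$ in $\hX$; likewise for $Y$. A \emph{box} is a nonempty set of the form $\{f<g\}\times\{Tf<Tg\}$. Put
\[ R=\{(x,y)\in\hX\times\hY:\text{ every neighborhood of $(x,y)$ contains a box}\}. \]
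The set $R$ is closed, since an open set that contains no box is disjoint from $R$. Replacing $T$ by $T^{-1}$ merely exchanges the two coordinates. So each statement about $R$ has a mirror image, with the same proof.

\begin{prop}\label{graph}
The relation $R$ has the following properties.
\begin{enumerate}
\item[(a)] For each $x\in\hX$ there is $y\in\hY$ with $(x,y)\in R$.
\item[(b)] If $(x,y)\in R$, one cannot have both $f<g$ near $x$ and $Tf\ge Tg$ near $y$.
\item[(c)] Suppose that each point of $\hX$ is related to at most one point of $\hY$, and vice versa. Then $R$ is the graph of a homeomorphism $\vp:\hX\to\hY$, and for all $f,g\in A(X)$ and all open $U\subseteq\hX$,
\begin{equation}\label{local}
f\ge g \text{ on } U\cap X \quad\Longleftrightarrow\quad Tf\ge Tg \text{ on } \vp(U)\cap Y.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that there is no such $y$. By compactness, there are open sets $V_1,\dots,V_n$ covering $\hY$ and an open neighborhood $U$ of $x$ such that no $U\times V_i$ contains a box. As $U$ meets $X$, (L2) and shrinking give $a\le u$ with $\emptyset\ne\{a<u\}\subseteq U$. The nonempty set $\{Ta<Tu\}$ meets some $V_i$. Shrinking $Tu$ gives $v$ with $a\le v\le u$ and $\emptyset\ne\{Ta<Tv\}\subseteq V_i$. Then $\{a<v\}\times\{Ta<Tv\}$ is a box in $U\times V_i$, a contradiction.

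(b) If both held, a box $\{h<k\}\times\{Th<Tk\}$ in a small enough neighborhood of $(x,y)$ would have its first side contained in $\{f<g\}$ and its second side disjoint from $\{Tf<Tg\}$. This contradicts Proposition \ref{overlap}.

(c) By (a), its mirror image and the hypothesis, the projections of the compact set $R$ to $\hX$ and $\hY$ are continuous bijections, hence homeomorphisms. So $R$ is the graph of a homeomorphism $\vp$. Suppose that $Tf\ge Tg$ on $\vp(U)\cap Y$, and let $x\in U\cap X$. Then $Tf\ge Tg$ near $\vp(x)$. If $f(x)<g(x)$, then $f<g$ near $x$ by continuity, contrary to (b). This proves one implication in \eqref{local}, and the other is its mirror image.
\end{proof}

\section{Sets of functions on compact spaces}

A set $A(X)$ is \emph{directed} if any two of its members have both a lower and an upper bound in $A(X)$. Consider also the following condition.
\begin{enumerate}
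\item[(C)] If $f\le g$ in $A(X)$, $x\in\{f<g\}$ and $F$ is a closed set not containing $x$, then there is $u\in A(X)$ with $f\le u\le g$ such that $u=g$ near $x$ and $u=f$ on $F$.
\end{enumerate}
In \cite{LT}, a \emph{compatible} set is required to satisfy (C) and its order dual. An \emph{articulated} set is required to satisfy three axioms (A1)--(A3), of which (A1) is our (L2). Hence articulated, compatible and directed sets satisfy the hypotheses of the next theorem. Its last assertion is the conclusion of \cite[Theorem 1.9]{LT}.

\begin{thm}\label{compact}
Let $X$ and $Y$ be compact Hausdorff spaces. Let $A(X)\subseteq C(X)$ and $A(Y)\subseteq C(Y)$ be directed sets satisfying {\rm(L2)} and {\rm(C)}, and let $T:A(X)\to A(Y)$ be an order isomorphism. Then there is a homeomorphism $\vp:X\to Y$ such that, for all $f,g\in A(X)$ and all open $W\subseteq X$,
\[ f\ge g\text{ on }W\quad\Longleftrightarrow\quad Tf\ge Tg\text{ on }\vp(W). \]
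In particular, $f=g$ on $W$ if and only if $Tf=Tg$ on $\vp(W)$.
\end{thm}

\begin{proof}
Both sets are localizable. Indeed, (L1) and (L2) are assumed, and (L3) follows by applying (C) to the pair $a\le g$, a point of $U\cap\{f<g\}$ and the complement of $U$. Take $\hX=X$ and $\hY=Y$. By Proposition \ref{graph}(c) and symmetry, it is enough to show that no point $x$ is related to two distinct points $y_1$ and $y_2$.

Suppose that it is. Using (L2) at $x$ and at $y_2$, and then directedness, choose $a\le b$ with $a(x)<b(x)$ and $Ta(y_2)<Tb(y_2)$. Apply (C) in $A(Y)$ to $Ta\le Tb$, the point $y_2$ and a closed neighborhood of $y_1$ that omits $y_2$. This gives $u\in A(X)$ with
\[ Tu=Ta\text{ near }y_1,\qquad Tu=Tb\text{ near }y_2. \]
Since $a(x)<b(x)$, either $a<u$ near $x$ or $u<b$ near $x$. The first contradicts Proposition \ref{graph}(b) at $(x,y_1)$, and the second contradicts it at $(x,y_2)$.
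\end{proof}

\section{Near vector lattices}

Following \cite{LT}, a \emph{near vector lattice} is a vector subspace $A(X)$ of $C(X)$ that contains the constants and has two further properties. First, it separates points from closed sets: if $F$ is closed and $x\notin F$, then some member of $A(X)$ vanishes on $F$ but not at $x$. Second, for each $f\in A(X)$ there is $f^\sharp\in A(X)$ that equals $0$ where $f\le0$, equals $f$ where $f\ge1$, and takes values in $[0,1]$ elsewhere. Fix such an $f^\sharp$ for each $f$. Pointwise, we have
\begin{equation}\label{sharp}
0\le f^\sharp\le\max(f,1)\le f^\sharp+1.
\end{equation}

\begin{lem}\label{clamp}
Let $A(X)$ be a near vector lattice and let $e,w\in A(X)$ with $e\ge1$. There is $u\in A(X)$ such that $0\le u\le e$, $u=0$ where $w\le0$, and $u=e$ where $w\ge e$.
\end{lem}

\begin{proof}
Put $p=e-w^\sharp$ and $u=e-p^\sharp$. By \eqref{sharp}, $p\le e$ and $0\le p^\sharp\le\max(p,1)\le e$. Where $w\le0$, we have $p=e\ge1$, so $p^\sharp=e$. Where $w\ge e$, we have $p=e-w\le0$, so $p^\sharp=0$.
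\end{proof}

\begin{lem}\label{nvlloc}
Every near vector lattice is localizable.
\end{lem}

\begin{proof}
By \eqref{sharp}, $-(-f)^\sharp-(-g)^\sharp-1$ is a lower bound for $f$ and $g$, which gives (L1). The constants give (L2). For (L3), pick $x\in U\cap\{f<g\}$ and a number $r$ with $f(x)<a(x)+r<g(x)$. Then $r>0$, as $a\le f$. Separation of points from closed sets and Lemma \ref{clamp}, with $e=1$, give $h\in A(X)$ such that $0\le h\le1$, $h(x)=1$ and $h=0$ outside $U\cap\{a+r<g\}$. Take $u=a+rh$.
\end{proof}

Let $A(X)$ be a near vector lattice and let $1\le e\in A(X)$. The continuous functions $f/e$, $f\in A(X)$, separate points from closed sets, so they embed $X$ in the compact space $[-\infty,\infty]^{A(X)}$. Denote the closure of the image by $X_e$. This is a compactification of $X$. The coordinate maps extend the functions $f/e$ continuously to $X_e$, with values in $[-\infty,\infty]$, and these extensions separate the points of $X_e$.

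\begin{thm}\label{nvl}
Let $T:A(X)\to A(Y)$ be an order isomorphism between near vector lattices on Hausdorff spaces $X$ and $Y$. Then there are compactifications $\hX$ of $X$ and $\hY$ of $Y$, and a homeomorphism $\vp:\hX\to\hY$, such that \eqref{local} holds for all $f,g\in A(X)$ and all open $U\subseteq\hX$.
\end{thm}

\begin{proof}
Subtracting $T0$ from $T$ affects neither the hypothesis nor the conclusion, so assume that $T0=0$. By \eqref{sharp}, the function $e=(T^{-1}1)^\sharp+1$ satisfies $e\ge1$ and $Te\ge1$. Take $\hX=X_e$ and $\hY=Y_{Te}$. By Lemma \ref{nvlloc}, Proposition \ref{graph}(c) and symmetry, it is again enough to show that no $x\in\hX$ is related to two distinct points $y_1,y_2\in\hY$.

Suppose that it is. For some $g\in A(Y)$, the extension of $g/Te$ separates $y_1$ from $y_2$. After relabeling the two points if necessary, there are real numbers $s<t$ such that $g\le s\,Te$ near $y_1$ and $g\ge t\,Te$ near $y_2$. Apply Lemma \ref{clamp} in $A(Y)$ to $Te$ and $w=(g-s\,Te)/(t-s)$. This gives $u\in A(X)$ with
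\[ Tu=T0\text{ near }y_1,\qquad Tu=Te\text{ near }y_2. \]
At $x$, the extension of $u/e$ is greater than $0$ or less than $1$. So either $0<u$ near $x$ or $u<e$ near $x$. The first contradicts Proposition \ref{graph}(b) at $(x,y_1)$, and the second contradicts it at $(x,y_2)$.
\end{proof}

\noindent{\bf Remark}. Theorem \ref{nvl} is \cite[Theorem 2.11]{LT}. Once $T0=0$, the proof works for any $e$ with $e\ge1$ and $Te\ge1$. The compactifications constructed in \cite{LT} are $X_e$ and $Y_{Te}$ for one such $e$. Thus the applications in \cite[Sections 3 and 4]{LT}, which use the form of the compactifications as well as the statement of the theorem, can be based on the present proof without change.

\end{document}
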